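\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{A Simple Incentive-Compatible FPTAS\\ for Single-Crossing Multi-Unit Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit polynomial-time mechanism design for multi-unit auctions with single-crossing bidders. Babaioff, Dobzinski and Ron proved that every such auction has a deterministic incentive-compatible FPTAS for the welfare. Their mechanism rounds all valuations at a common scale, and adds rewards to restore monotonicity when a bidder moves that scale. We prove their theorem in full with neither a common scale nor rewards. The proof rests on two observations:
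\begin{itemize}
\item If each bidder's marginal values are rounded \emph{up}, at a power-of-two scale determined by her own valuation, then the single-crossing order is preserved. Exact maximization of the rounded welfare is therefore monotone.
\item The rounded welfare can be maximized exactly in polynomial time, however far apart the scales are. It suffices to run the textbook dynamic program from the coarsest scale to the finest, and to forget partial solutions that can no longer catch up.
\end{itemize}
We also shorten their reduction to $k$-minded bidders, and the proof of their separation between algorithms and mechanisms.
\end{abstract}

\section{Introduction}

Many approximation schemes round the input and then solve the rounded instance exactly. In mechanism design this recipe has a well-known flaw. The precision of the rounding is set by the largest bid, so a bidder who raises her bid may change how everyone else is rounded, and may lose items as a result. This violates monotonicity, which is the usual route to incentive compatibility in single-parameter settings \cite{Mye81,AT01}. In this paper we show that in multi-unit auctions the flaw can be avoided altogether: no bidder needs to affect the rounding of another.

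\subsubsection*{Single-Crossing Multi-Unit Auctions}

A seller divides $m$ identical items among $n$ players, and wishes to maximize the welfare in time polynomial in $n$ and $\log m$. A player's domain is \emph{single crossing} if her possible valuations can be listed so that every marginal value weakly increases along the list. The list is public, and her position in it is private.

Briest, Krysta and V\"ocking \cite{BKV} gave an incentive-compatible FPTAS for single-minded bidders, which takes the best outcome over all rounding scales. Without the single-crossing assumption, Dobzinski and Nisan \cite{DN} gave a deterministic PTAS for $k$-minded bidders, and Dobzinski and Dughmi \cite{DD} gave an FPTAS for general bidders that is incentive compatible in expectation. Closest to us is the work of Babaioff, Dobzinski and Ron \cite{BDR}, who obtained a deterministic FPTAS for all single-crossing domains. Theirs is the only proof of this result that we know of.

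\subsection*{Our Results}

\subsubsection*{An Incentive-Compatible FPTAS without Rewards}

Our main contribution is a short and self-contained proof of the theorem of \cite{BDR}, with the same model and the same guarantees, payments included.

\vspace{0.1in}\noindent\textbf{Theorem (informal): }Welfare maximization with single-crossing multi-unit bidders admits a deterministic incentive-compatible FPTAS.

\vspace{0.1in}\noindent
To see what is simplified, recall the mechanism of \cite{BDR} for $k$-minded bidders. It derives one scale from the highest value and rounds all marginals down to that scale. It then identifies a set of top bidders and gives them a reward for each step of their valuation. Monotonicity is proved separately for deviations that keep the scale and for deviations that change it. In the second case, the rewards must be shown to outweigh the rounding losses of all players.

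We give every bidder her own scale, a power of two, and round her marginals up. When she reports a higher valuation, her marginals grow and her grid becomes coarser. Both changes can only increase the rounded marginals, and the other bidders are unaffected. Thus there are no top bidders, no rewards and no cases, and monotonicity follows from the usual argument for an exact maximizer.

It may seem that we have moved the difficulty into the algorithm, since the rounded welfare can now take exponentially many values. In fact, the cost is one pruning step. Process the bidders from the coarsest scale to the finest. When the current scale is $\delta$, the rounded welfare of every partial solution is a multiple of $\delta$, and the remaining bidders can add only polynomially many multiples of $\delta$. So only polynomially many welfare levels, the highest ones, can still lead to an optimum.

The last step is to replace a general domain by a $k$-minded one. For this, \cite{BDR} use two nested geometric grids and combine their errors. We use just one valuation for each power of two. It bounds from above the marginals of all valuations of that magnitude, so a single inequality controls the error. For accuracy $\eta$ and $b$-bit values, this also lowers the number of quantities from $O(b^2/\eta^2)$ to $O(b/\eta)$.

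Several ingredients are borrowed. From \cite{BDR} we take the route through $k$-minded domains, the guarantee sought in that reduction, the idea of rounding marginals rather than values, and the form of the tie-breaking rule. The dynamic program over welfare levels is classical \cite{IK}, and the payments are the discrete form of those in \cite{Mye81,AT01}. Rounding each bid separately before optimizing is familiar from truthful scheduling (e.g., \cite{DDDR}), and divisibility has long been exploited in knapsack problems (e.g., \cite{PW}). What we add is the upward rounding at individual scales, its combination with the pruned program, and the shorter reduction.

\subsubsection*{A Shorter Separation of Algorithms from Mechanisms}

The other theorem of \cite{BDR} exhibits an artificial objective that is easy to approximate, but TFNP-hard to approximate in an incentive-compatible way. We reprove it using only linear valuations and one active bidder. This part is not needed for the FPTAS.

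\subsection*{Open Questions}

Our monotonicity argument does not depend on which allocations are feasible, but our algorithm does. For which other feasibility constraints can the individually rounded welfare be maximized efficiently? We also do not address the question of \cite{BDR} of whether some single-crossing domain separates mechanisms from algorithms for the welfare objective itself.

\subsubsection*{Structure of the Paper}

Section \ref{sec-prelim} describes the model and the payments. Section \ref{sec-k} handles $k$-minded domains, and Section \ref{sec-all} completes the proof of the main theorem. Section \ref{sec-sep} contains the separation.

\section{Single-Crossing Domains: Model and Payments}\label{sec-prelim}

A \emph{valuation} is a non-decreasing function $v:\{0,\ldots,m\}\to\mathbb Q$ with $v(0)=0$. An \emph{allocation} is a vector $x=(x_1,\ldots,x_n)$ of non-negative integers with $\sum_i x_i\le m$. Its \emph{welfare} is $\sum_i v_i(x_i)$, and $OPT$ denotes the maximum welfare. Note that $v_i(m)\le OPT$ for every $i$.

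\begin{definition}
Write $v\preceq v'$ if $v'-v$ is non-decreasing, that is, if each marginal $v'(s)-v'(s-1)$ is at least $v(s)-v(s-1)$. A \emph{single-crossing domain} is a finite list of valuations $v^1\preceq v^2\preceq\cdots\preceq v^N$.
\end{definition}

Each player $i$ has a single-crossing domain $V_i$ of known size, and reports an index $t_i$. The mechanism accesses the domain by \emph{extended value queries}, which return $v_i^t(s)$ for a given pair $(t,s)$. It outputs an allocation and a payment for each player. It is \emph{incentive compatible} if, whatever the others report, reporting the true index maximizes a player's value minus her payment. An allocation rule is \emph{monotone} if, whatever the others report, a player's quantity is non-decreasing in her index.

A value has $b$ bits if its numerator and denominator have at most $b$ bits each. We assume that $1/\eps$ is an integer, replacing $\eps$ by $1/\lceil 1/\eps\rceil$ if necessary.

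The following fact is standard, and we include its proof.

\begin{proposition}\label{prop-pay}
Consider a monotone allocation rule. Fix a player with domain $v^1\preceq\cdots\preceq v^N$, and fix the reports of the others. Let $a_r$ be her quantity when she reports $r$, and let $a_0=0$. Then truthful reporting is optimal for her if the payment for report $t$ is
\begin{equation}\label{eq-pay}
p(t)=\sum_{r=1}^{t}\big(v^r(a_r)-v^r(a_{r-1})\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $t$ be her true index. Changing her report from $r-1$ to $r$ changes her utility by
\[
(v^t-v^r)(a_r)-(v^t-v^r)(a_{r-1}).
\]
Since $a_r\ge a_{r-1}$, this is non-negative for $r\le t$ and non-positive for $r>t$. Hence her utility is maximized at $t$.
\end{proof}

\section{A Reward-Free FPTAS for $k$-Minded Domains}\label{sec-k}

We first treat domains whose valuations increase only at a few known quantities.

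\begin{definition}
A domain is \emph{$k$-minded} with respect to a set $K\subseteq\{0,\ldots,m\}$ if $K$ consists of $0$ and at most $k$ positive quantities, and all valuations in the domain have zero marginals outside $K$.
\end{definition}

In this section, each $V_i$ is single crossing and $k$-minded with respect to a given set $K_i$, where $k\ge1$. A valuation may appear in $V_i$ more than once. We consider only allocations with $x_i\in K_i$ for all $i$, which does not change $OPT$.

\subsection{The Mechanism}

Let $\lceil d\rceil_\delta$ be the least multiple of $\delta$ that is at least $d$. Powers of two may have negative exponents.

\begin{definition}\label{def-round}
The \emph{scale} $\delta(v)$ of a valuation $v$ is the largest power of two that is at most $\frac{\eps\, v(m)}{nk}$. If $v$ is identically zero, set $\delta(v)=1$. The \emph{rounded valuation} is
\[
\hat v(s)=\sum_{q=1}^{s}\big\lceil v(q)-v(q-1)\big\rceil_{\delta(v)} .
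\]
\end{definition}

For tie breaking, say that an allocation $x$ \emph{precedes} an allocation $y$ if $(\sum_i x_i,x_1,\ldots,x_n)$ is lexicographically smaller than $(\sum_i y_i,y_1,\ldots,y_n)$. This order does not depend on the reports. Given the reported valuations $v_1,\ldots,v_n$, the allocation rule is:
\begin{quote}
Output the first allocation, in this order, that maximizes the \emph{rounded welfare} $W(x)=\sum_i\hat v_i(x_i)$.
\end{quote}

\begin{theorem}\label{thm-k}
This rule, with the payments \eqref{eq-pay}, is incentive compatible and obtains welfare at least $(1-\eps)OPT$. The allocation and the payments can be computed with $poly(k,n,\frac1\eps,\log m,c,\log\max_i t_i)$ time and queries, where $c$ bounds the number of bits of the values $v_i^t(s)$ with $t\le t_i$.
\end{theorem}

The direction of the rounding matters. If we rounded down, a marginal of $1$ would drop to $0$ when the scale grows from $1$ to $2$, and a higher report could make an item less attractive.

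\subsection{Proof of Theorem \ref{thm-k}}

Write $\delta_i=\delta(v_i)$ and $M=3nk/\eps$. Rounding affects only the marginals at the at most $k$ positive quantities in $K_i$, and raises each by less than $\delta_i$. Also, $v_i(m)<2nk\delta_i/\eps$ by the choice of the scale. Hence, for every $s$,
\begin{gather}
v_i(s)\le \hat v_i(s)\le v_i(s)+\tfrac{\eps}{n}\,v_i(m),\label{eq-close}\\
\hat v_i(s)\in\{0,\delta_i,2\delta_i,\ldots,M\delta_i\}.\label{eq-grid}
\end{gather}
Both hold trivially when $v_i$ is identically zero, since then so is $\hat v_i$.

\subsubsection{Computing the Allocation}

We maintain a list $L$ of allocations, which initially contains only $(0,\ldots,0)$. We go over the players in non-increasing order of $\delta_i$, and do the following for player $i$:
\begin{enumerate}
\item\label{step-extend} Replace $L$ by all vectors that use at most $m$ items and arise from a member of $L$ by setting coordinate $i$ to a quantity in $K_i$.
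\item\label{step-merge} Among members of $L$ with the same rounded welfare, keep only the one that precedes the others.
\item\label{step-prune} Delete every member whose rounded welfare is more than $nM\delta_i$ below the largest one in $L$.
\end{enumerate}

The scales of the players processed so far are powers of two that are at least $\delta_i$, so they are multiples of $\delta_i$. After Step \ref{step-prune}, the values of $W$ on $L$ are therefore distinct multiples of $\delta_i$ in an interval of length $nM\delta_i$. Thus $|L|\le nM+1$ after every round, and the running time is $poly(k,n,\frac1\eps,\log m,c)$.

Let $x$ be the allocation specified by the rule. In the round of player $i$, write $x=y+z$, where $y$ is supported on the players processed so far, including $i$, and $z$ is supported on the rest. We claim that $y\in L$ at the end of the round. By induction, $y$ is created in Step \ref{step-extend}.

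Suppose that Step \ref{step-merge} discards $y$ in favor of $y'$. Then $y'$ uses no more items than $y$, so $y'+z$ is an allocation, and $W(y'+z)=W(x)$. Adding $z$ to two vectors does not change which one precedes the other, so $y'+z$ precedes $x$. This contradicts the choice of $x$.

Suppose that Step \ref{step-prune} discards $y$. The remaining players have scales at most $\delta_i$, so $W(z)\le nM\delta_i$ by \eqref{eq-grid}. Some allocation in $L$ then has rounded welfare greater than $W(y)+nM\delta_i\ge W(x)$, again a contradiction.

Hence $x$ is in the final list, where it is the unique member with the largest rounded welfare.

\subsubsection{The Approximation Ratio}

Let $x$ be the output, and let $o$ be an optimal allocation. By \eqref{eq-close} and $v_i(m)\le OPT$,
\[
\sum_i v_i(x_i)\ \ge\ W(x)-\eps\, OPT\ \ge\ W(o)-\eps\, OPT\ \ge\ (1-\eps)\,OPT .
\]

\subsubsection{Monotonicity}

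We first show that $v\preceq v'$ implies $\hat v\preceq\hat v'$. This is clear if $v$ is identically zero. Otherwise $0<v(m)\le v'(m)$, so $\delta(v)$ divides $\delta(v')$. Let $d\le d'$ be the marginals of $v$ and $v'$ at some quantity. Then $\lceil d'\rceil_{\delta(v')}$ is a multiple of $\delta(v)$ that is at least $d$, so it is at least $\lceil d\rceil_{\delta(v)}$, as required.

Now let player $i$ raise her report from $v$ to $v'\succeq v$. Let $W,W'$ be the two rounded welfare functions and $x,x'$ the two outputs. The rounded valuations of the others do not change, so $W'(y)-W(y)=(\hat v'-\hat v)(y_i)$ is a non-decreasing function of $y_i$. If $x'_i<x_i$, then
\[
0\ \le\ W(x)-W(x')\ \le\ W'(x)-W'(x')\ \le\ 0 .
\]
So $x$ and $x'$ both maximize $W$, and both maximize $W'$. By the tie-breaking rule each precedes the other, which is impossible. The rule is therefore monotone, and Proposition \ref{prop-pay} gives incentive compatibility.

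\subsubsection{Computing the Payments}

The sequence $a_0,a_1,\ldots,a_{t_i}$ in \eqref{eq-pay} is non-decreasing and takes values in $K_i$. It therefore changes at most $k$ times, and only these changes contribute to the sum. We locate each change by binary search over $\{1,\ldots,t_i\}$, running the allocation algorithm once per probe. This completes the proof of Theorem \ref{thm-k}.\qed

\section{An FPTAS for Every Single-Crossing Domain}\label{sec-all}

We now prove the main theorem, which is Theorem 4.1 of \cite{BDR}. Here each domain is a finite set, listed without repetitions.

\begin{theorem}\label{thm-main}
Let $V_1,\ldots,V_n$ be finite single-crossing multi-unit domains whose values have at most $b$ bits. For every $\eps>0$, there is a deterministic incentive-compatible mechanism that obtains welfare at least $(1-\eps)OPT$. It computes the allocation and the payments with $poly(n,\frac1\eps,\log m,b)$ time and extended value queries.
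\end{theorem}

The plan is to restrict each player to a few quantities, chosen before she reports.

\begin{definition}
Let $0\in K\subseteq\{0,\ldots,m\}$. Denote by $s^K$ the largest element of $K$ that is at most $s$. The \emph{projection} of a valuation $v$ on $K$ is $v^K(s)=v(s^K)$.
\end{definition}

\begin{lemma}\label{lem-sketch}
Let $V$ be a single-crossing domain whose values have at most $b$ bits, and let $1/\eta$ be a positive integer. With $poly(\frac1\eta,\log m,b)$ time and queries, one can find a set $K$, consisting of $0$ and at most $2(2b+1)/\eta$ positive quantities, such that
\[
v(s)-v^K(s)\le\eta\, v(m)\qquad\text{for all $v\in V$ and all $s$.}
\]
\end{lemma}

We prove the lemma in Subsection \ref{subsec-sketch} and deduce the theorem in Subsection \ref{subsec-main}.

\subsection{Proof of Lemma \ref{lem-sketch}}\label{subsec-sketch}

For each power of two $P\in[2^{-b},2^b]$, let $u_P$ be the last valuation in $V$ with $u_P(m)\le P$. Skip $P$ if there is none. The function $s\mapsto\big\lfloor \frac{2u_P(s)}{\eta P}\big\rfloor$ is non-decreasing, with values in $\{0,\ldots,2/\eta\}$. Let $K$ consist of $0$ and every $s$ at which one of these functions is larger than at $s-1$. The bound on the size of $K$ follows.

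The zero valuation satisfies the required inequality, so take any other $v\in V$. Then $2^{-b}\le v(m)\le 2^b$, so some $P$ in our range satisfies $v(m)\le P<2v(m)$. For this $P$ we have $v\preceq u_P$. The function associated with $P$ has the same value at $s$ and at $s^K$, and therefore
\[
v(s)-v(s^K)\ \le\ u_P(s)-u_P(s^K)\ <\ \eta P/2\ <\ \eta\, v(m).
\]

We find each $u_P$ by binary search over $V$, and each element of $K$ by binary search over the quantities. For the cost of the former, note that $v\preceq v'$ and $v(m)=v'(m)$ force $v=v'$. So $v(m)$ strictly increases along $V$, and $|V|\le 2^{2b}$.\qed

\subsection{Proof of Theorem \ref{thm-main}}\label{subsec-main}

\paragraph{The Mechanism.}
Apply Lemma \ref{lem-sketch} to each $V_i$ with $\eta=\frac{\eps}{2n}$ to get a set $K_i$, and project all valuations of $V_i$ on $K_i$. The projected domain is $k$-minded for $k=4n(2b+1)/\eps$. It is single crossing in the same order, because $s\mapsto s^{K_i}$ is non-decreasing. Run the mechanism of Theorem \ref{thm-k} on the projected domains and the reported indices, with accuracy $\eps/2$.

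\paragraph{The Approximation Ratio.}
Let $x$ be the output, and let $o$ be optimal for the original valuations. By Theorem \ref{thm-k} and Lemma \ref{lem-sketch},
\[
\sum_i v_i(x_i)=\sum_i v_i^{K_i}(x_i)\ \ge\ \big(1-\tfrac\eps2\big)\sum_i v_i^{K_i}(o_i)\ \ge\ \big(1-\tfrac\eps2\big)^2\,OPT\ \ge\ (1-\eps)\,OPT .
\]

\paragraph{Incentive Compatibility.}
The sets $K_i$ do not depend on the reports. Player $i$ always receives a quantity in $K_i$, where $v_i$ and $v_i^{K_i}$ agree. Her utility from every report is thus the same as in the projected auction, in which truthful reporting is optimal.

\paragraph{Running Time and Queries.}
A query to a projected domain costs one query to the original domain. We have $k=O(nb/\eps)$, $c\le b$ and $\log_2 t_i\le 2b$. Hence the bounds of Lemma \ref{lem-sketch} and Theorem \ref{thm-k} are both $poly(n,\frac1\eps,\log m,b)$.\qed

\section{Separating Algorithms from Mechanisms with Linear Valuations}\label{sec-sep}

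We end with Theorem 5.1 of \cite{BDR}. An \emph{objective function} assigns a score to each pair of a valuation profile and an allocation. An \emph{$\alpha$-approximation} obtains at least an $\alpha$ fraction of the best score on every profile. Recall that in a TFNP problem every input has a witness of polynomial length, and witnesses can be verified in polynomial time.

We keep the central idea of \cite{BDR}: a low type must receive one item, while the easy approximate solution gives a higher type nothing. They encode witnesses in the valuations, so that their optimal allocations also maximize the welfare. The theorem does not require this extra property, and we encode witnesses only in the objective.

\begin{theorem}\label{thm-sep}
For every TFNP problem $T$, there is an objective function for a multi-unit auction with two single-crossing bidders that has the following properties:
\begin{enumerate}
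\item Some incentive-compatible mechanism optimizes it exactly.
\item It has a polynomial-time $\frac12$-approximation algorithm.
\item $T$ reduces in polynomial time to computing the allocation of any incentive-compatible $\alpha$-approximation mechanism with $\alpha>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify the inputs of length $\ell$ with the integers $2,\ldots,2^\ell+1$, and the candidate witnesses with $0,\ldots,R-1$, where $R=2^{poly(\ell)}$. Let $m=(2^\ell+2)R$. Both bidders have the domain $v^t(s)=ts$, for $t=1,\ldots,2^\ell+1$. The score depends only on the index $t$ and the quantity $s$ of the first bidder:
\[
\begin{cases}
2, & t=1\text{ and }s=1;\\
2, & t\ge2\text{ and }s=tR+w\text{ for a witness $w$ of $t$};\\
1, & t\ge2\text{ and }s=0;\\
0, & \text{otherwise.}
\end{cases}
\]

For the first property, give the second bidder nothing, and give the first bidder the least quantity with score $2$. It exists because $T$ is total, and it increases with $t$, so Proposition \ref{prop-pay} applies. For the second property, give the first bidder one item if $t=1$ and none otherwise.

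For the third property, fix the report of the second bidder and an input $t\ge 2$. The mechanism always obtains a positive score, so report $1$ yields exactly one item, at some price $p$. Suppose that report $t$ yields $s$ items at price $p'$. Incentive compatibility gives $1-p\ge s-p'$ and $ts-p'\ge t-p$. Adding these gives $(t-1)(s-1)\ge0$, so $s\ge1$. Since the score is positive, $s-tR$ is a witness of $t$.
\end{proof}

\end{document}
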